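\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
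\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}

\title[The Hodge star and Artin-Mumford double solids]
{The Hodge star operator and derived categories of Artin-Mumford double solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hosono and Takagi proved that a categorical resolution of an Artin-Mumford
quartic double solid decomposes into two line bundles and the derived category
of an Enriques surface. We give a short proof of this theorem. The
Fourier-Mukai kernel is written down from the Hodge star operator, and its
restriction to the ramification $K3$ surface yields both full faithfulness and
fullness.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

All varieties are defined over $\mC$. The letter $V$ stands for a vector space
of dimension four, and $\mP(V)$ for the space of its one-dimensional
subspaces. Elements of $\Sym^2V^*$ are regarded as symmetric bilinear forms
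on $V$.

\subsection{Classical background}

Let $W\subset \Sym^2V^*$ be a subspace of dimension four. Two varieties are
attached to the web of quadrics $P_3:=\mP(W)$. The first is the double cover
$Y\to P_3$ branched along the quartic symmetroid
\[
H:=\{q\in P_3\mid \det q=0\}.
\]
The second is the linear section
\[
X:=\Sym^2\mP(V)\cap \mP(W^{\perp})\subset \mP(\Sym^2V),
\]
whose points are the unordered pairs $\{[v],[v']\}$ with $q(v,v')=0$ for all
$q\in W$. As in \cite[\S 3.2]{HT}, we always assume:
\begin{equation}\label{eq:cond}
\begin{cases}
\text{$X$ is a smooth surface;}\\
\text{the singularities of $H$ are ten ordinary double points
$q_1,\dots,q_{10}$;}\\
\text{the forms $q_1,\dots,q_{10}$ have rank two.}
\end{cases}
\end{equation}
Then $Y$ is an {\it Artin-Mumford quartic double solid} \cite{AM}, and $X$ is
the {\it Enriques surface of a Reye congruence} \cite{Co}. Let $\tY\to Y$ be
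the blow-up of the ten nodes of $Y$. Ingalls and Kuznetsov found a common
semi-orthogonal component of $\sD^b(X)$ and $\sD^b(\tY)$, and conjectured that
all of $\sD^b(X)$ is a component of $\sD^b(\tY)$
\cite[Thm.~4.3, Conj.~4.2]{IK}. The conjecture was settled by Hosono and
Takagi \cite{HT}.

\subsection{Statement of the main result}

Let $F_1,\dots,F_{10}\simeq\mP^1\times\mP^1$ be the exceptional divisors of
$\tY\to Y$, and let $\sO_{\tY}(k)$ be the pull-back of $\sO_{P_3}(k)$. The
categorical resolution $\sD_Y$ considered in \cite{HT} is the left orthogonal
to the ten sheaves $\sO_{F_i}(-1,-1)$, so that
\[
\sD^b(\tY)=\langle \{\sO_{F_i}(-1,-1)\}_{i=1}^{10},\sD_Y\rangle .
\]
Our purpose is to reprove the main theorem of that paper.

\begin{thm}[Hosono-Takagi]\label{thm:main}
Assume that there is no line on $H$. Then there is a coherent sheaf $\sP$ on
$\tY\times X$, flat over $X$, whose Fourier-Mukai functor
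$\Phi\colon\sD^b(X)\to\sD^b(\tY)$ is fully faithful, takes values in $\sD_Y$,
and yields a semi-orthogonal decomposition
\[
\sD_Y=\langle \Phi(\sD^b(X)),\sO_{\tY}(1),\sO_{\tY}(2)\rangle .
\]
\end{thm}

\subsection{The Hodge star operator and the ramification surface}

A form $q$ has a Hodge star operator $\star_q$ on $\wedge^2V$, whose square is
$\det q$. The proof rests on one observation: if $q(v,v')=0$, then $\star_q$
maps each of the subspaces $v'\wedge v^{\perp}$ and $v\wedge v'^{\perp}$ to
the other. On their direct sum, $\star_q$ is thus a square root of the
equation of $H$. The direct sum therefore defines a sheaf $\sP_x$ on the
double solid, which depends only on the point $x=\{[v],[v']\}$ of $X$.

The threefold $\tY$ is a double cover of a blow-up of $P_3$, and its
ramification surface $S$ is the $K3$ cover of $X$. Up to a twist, the
restriction of $\sP_x$ to $S$ turns out to be the sum of the ideal sheaves of
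the two points over $x$. All the $\Ext$ groups we need then become $\Ext$
groups out of the ideal sheaf of a point on a $K3$ surface.

\subsection{Relations with previous works}

We know of two earlier proofs. Hosono and Takagi \cite{HT} obtain their kernel
from a sheaf on a divisor in the product of a $9$-fold and a $6$-fold. They
construct a locally free resolution of that sheaf and apply vanishing theorems
from a companion paper. For fullness they also use Enriques-Fano threefolds,
del Pezzo surfaces and a flop. From \cite{HT} we keep the plan of finding a
family of rank two sheaves and applying the criterion of Bondal and Orlov.

Li, Nuer, Stellari and Zhao \cite[Thm.~B]{LNSZ} gave a simpler proof, stated
for general webs. They start from the equivalence of \cite[Thm.~4.3]{IK} and
extend it over ten exceptional objects, using an extension theorem for
Fourier-Mukai functors and a classification of $3$-spherical objects. The
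equivalence of \cite{IK} depends in turn on \cite{Lines}, and so on sheaves of
Clifford algebras, a flip of a fourfold and a non-projective small resolution
of $Y$.

The proof below uses no result of \cite{HT,IK,Lines,LNSZ}. Besides standard
facts on sheaves and surfaces, it needs only the textbook results in
Section~\ref{sec:basic}.

Several of its ideas come from elsewhere. The geometry in
Section~\ref{sec:web} is classical \cite{Co}. The double cover $\tY\to B$ and
the exceptional objects on $B$ which we use appear in \cite[\S 3]{IK}. The
method of studying a double cover through its ramification divisor is that of
Kuznetsov and Perry \cite{KP}, applied to smooth quartic double solids also in
\cite{BP,PPZ}. Proposition~\ref{prop:key} is modeled on it, though we need no
equivariant categories. The passage between matrix factorizations and modules
on a double cover goes back to \cite{Ei,Kn}. What is new, to our knowledge, is
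the factorization in Subsection~\ref{sub:star} and the description of its
cokernel.

\subsection{Structure of the paper}

Section~\ref{sec:basic} lists the results we quote. Section~\ref{sec:web}
identifies the ramification surface with the $K3$ cover of $X$. The kernel is
constructed in Section~\ref{sec:kernel}, and Theorem~\ref{thm:main} is proved
in Section~\ref{sec:proof}.

\begin{conv}
We write $M$ for the hyperplane class of $P_3$. Divisors and morphisms keep
their names after base change. Functors between derived categories are
derived. For a sheaf $\sG$ on $Z\times T$ and $t\in T$, we write $\sG_t$ for
the restriction to $Z\times\{t\}$, and likewise for maps of sheaves.
\end{conv}

\section{{\bf Basic general results}}\label{sec:basic}

\begin{thm}[Bondal-Orlov]\label{thm:BO}
Let $T$ and $Z$ be smooth projective varieties, and $\sP$ a coherent sheaf on
$Z\times T$ which is flat over $T$. Assume that $\Hom(\sP_t,\sP_t)=\mC$ for
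all $t\in T$, and that $\Ext^k(\sP_t,\sP_{t'})=0$ whenever $t\ne t'$ or
$k>\dim T$. Then the Fourier-Mukai functor $\sD^b(T)\to\sD^b(Z)$ with kernel
$\sP$ is fully faithful.
\end{thm}

\begin{proof}
See \cite[Thm.~1.1]{BO} or \cite[Prop.~7.1]{Huy}.
\end{proof}

\begin{thm}[Mukai]\label{thm:Mukai}
Let $S$ be a $K3$ surface and $L$ a line bundle on it. There is an
autoequivalence of $\sD^b(S)$ which sends $\sO_s$ to $\sI_s\otimes L$ for
every $s\in S$, where $\sI_s\subset\sO_S$ is the ideal sheaf of $s$.
\end{thm}

\begin{proof}
The spherical twist by $\sO_S$ is an autoequivalence and sends $\sO_s$ to
$\sI_s[1]$; see \cite{Mu} or \cite[Prop.~8.6]{Huy}. Compose it with
$\otimes L[-1]$.
\end{proof}

\begin{thm}[Beilinson, Orlov]\label{thm:Orlov}
Let $B$ be the blow-up of $\mP^3$ at finitely many points, with exceptional
planes $E_i$. Then $\sD^b(B)$ is generated by the pull-backs of $\sO(-1)$,
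$\sO$, $\sO(1)$, $\sO(2)$ and the sheaves $\sO_{E_i}(k)$, $k\in\mZ$.
\end{thm}

\begin{proof}
See \cite{Or} or \cite[Cor.~8.29 and Prop.~11.18]{Huy}.
\end{proof}

We also use Grothendieck-Verdier duality \cite[Thm.~3.34]{Huy} for a smooth
divisor $j\colon Z'\hookrightarrow Z$ in a smooth projective variety. For
$G\in\sD^b(Z')$ and $A\in\sD^b(Z)$, it reads
\begin{equation}\label{eq:duality}
\Ext^{k+1}_Z(j_*G,A)\simeq \Ext^k_{Z'}(G,j^*A(Z')).
\end{equation}

\section{{\bf Geometry of the web of quadrics}}\label{sec:web}

\subsection{The double cover $\pi\colon\tY\to B$}\label{sub:cover}

Let $B\to P_3$ be the blow-up of $q_1,\dots,q_{10}$, with exceptional planes
$E_i$. Let $\eps_i$ be the section of $\sO_B(E_i)$ defining $E_i$, and set
\[
E:=\sum E_i,\qquad \eps:=\prod\eps_i,\qquad D:=2M-E .
\]
If $E'$ is a sum of distinct $E_i$, then $\sO_B(E')/\sO_B$ is a direct sum of
the acyclic sheaves $\sO_{E_i}(-1)$. Hence
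\begin{equation}\label{eq:coh}
H^{\bullet}(B,\sO_B(kM+E'))\simeq H^{\bullet}(P_3,\sO_{P_3}(k)).
\end{equation}

The section $f:=\det q/\eps^2$ of $\sO_B(2D)$ defines the strict transform $R$
of $H$. This is the minimal resolution of a nodal quartic, so it is a $K3$
surface. Blowing up the nodes of $Y$ amounts to dividing the square root of
$\det q$ by $\eps$. Thus $\tY$ is the double cover $\pi\colon\tY\to B$ given
by
\[
y^2=f,\qquad y\in H^0(\tY,\sO_{\tY}(D)).
\]
We have $\pi_*\sO_{\tY}=\sO_B\oplus\sO_B(-D)$, $\pi^*E_i=F_i$ and
$K_{\tY}=-D$. The ramification divisor $\{y=0\}$ maps isomorphically onto $R$.

\subsection{The $K3$ cover of $X$}

Define
\[
S:=\{([v],[v'])\in\mP(V)\times\mP(V)\mid q(v,v')=0\text{ for all }q\in W\},
\]
and let $\sigma$ be the involution of $S$ exchanging the factors. Being a
smooth complete intersection in $\Sym^2\mP(V)$, the surface $X$ avoids the
singular locus of $\Sym^2\mP(V)$, which is the image of the diagonal. So
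$\sigma$ has no fixed point, and the projection $p\colon S\to X$ is an \'etale
double cover. In particular $S$ is a smooth complete intersection of four
divisors of type $(1,1)$, hence a $K3$ surface.

From now on we assume that there is no line on $H$.

\begin{prop}\label{prop:S}
\begin{enumerate}
\item For each $s=([v],[v'])\in S$, exactly one point $q_s\in P_3$ satisfies
$v\in\ker q_s$. The map $u\mapsto(q\mapsto q(v,u))$ identifies $V/\mC v'$ with
the space of linear forms on $P_3$ which vanish at $q_s$.
\item The map $s\mapsto q_s$ lifts to an isomorphism $S\to R$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider the pairing $W\times V\to\mC$, $(q,u)\mapsto q(v,u)$. Its left
and right kernels have the same dimension, and the right kernel contains $v'$.
The left kernel consists of the forms $q$ with $v\in\ker q$. Its
projectivization is therefore a nonempty linear subspace of $H$, hence a point
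$q_s$. So the pairing has rank three, which proves (1).

(2) Since the rank is constant, $s\mapsto q_s$ is a morphism $S\to H$. A
smooth point $q$ of $H$ has rank three, and it has exactly one preimage.
Indeed, $v$ must span $\ker q$. The pairing attached to this $v$ is
degenerate, so $[v']$ exists, and $[v']$ is unique by (1). Hence $S\to H$ is
birational, and a birational map between $K3$ surfaces is an isomorphism.
\end{proof}

We identify $S$ with $R\subset B$, and write $j\colon S\hookrightarrow\tY$ for
its embedding as the ramification divisor. Note that $s=([v],[v'])$ lies on
$E_i$ if and only if $v\in\ker q_i$.

\section{{\bf Construction of the kernel $\sP$}}\label{sec:kernel}

\subsection{The sheaf $\sN$ on $B\times S$}

At a point of $B\times S$, we write $q$ for the image in $P_3$ of the first
coordinate, $([v],[v'])$ for the second coordinate, and $\perp$ for
orthogonality with respect to $q$.

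\begin{defn}
Let $\sF\subset\wedge^2V\otimes\sO_S$ be the rank three subbundle with fibers
$v'\wedge V$. Since $q(v,v')=0$, there is a well-defined map
\[
\varphi\colon\sO_B(M)\boxtimes\sF\to\sO_B(2M)\boxtimes\sO_S(1,-1),
\qquad v'\wedge u\mapsto q(v,u).
\]
We set $\sN:=\ker\varphi$.
\end{defn}

Thus a local section of $\wedge^2V\otimes\sO_{B\times S}(M)$ belongs to $\sN$
if and only if its value at every point lies in $v'\wedge v^{\perp}$. It is
enough to test this on a dense open subset.

\begin{lem}\label{lem:N}
Every point of $S$ has a neighborhood $U$ such that there is an exact sequence
\begin{equation}\label{eq:N}
0\to\sO(E'-M)\xrightarrow{\ \kappa\ }\sO(E')\oplus\sO^{\oplus2}\to\sN\to0
\end{equation}
on $B\times U$, where $E'$ is zero or one of the $E_i$, and the zero scheme of
$\kappa_s$ is the reduced point $s\in B$ for every $s\in U$.

In particular $\sN$ is flat over $S$, each $\sN_s$ is torsion free of rank two
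with $c_1(\sN_s)=M$, and
\begin{equation}\label{eq:ExtN}
\sExt^1(\sN_s,\sO_B)\simeq\sO_s,\qquad \sExt^k(\sN_s,\sO_B)=0\quad(k\geq2).
\end{equation}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:S} (1), for small $U$ we may identify $\varphi$ with
\[
(\lambda_1,\lambda_2,\lambda_3)\colon\sO(M)^{\oplus3}\to\sO(2M),
\]
where $\lambda_1,\lambda_2,\lambda_3$ is any basis, regular in $s\in U$, of
the linear forms vanishing at $q_s$.

If the given point is not on $E$, take $U$ disjoint from $E$. Then the
$\lambda_k$ cut out the reduced point $s$ in $B$, and their Koszul complex
gives \eqref{eq:N} with $E'=0$.

Suppose that the given point is on $E_i$. Choose coordinates $z_0,\dots,z_3$
on $P_3$ such that $q_i=(1:0:0:0)$ and the given point is the direction of the
line $z_2=z_3=0$. Take $U$ disjoint from the other exceptional planes, and so
small that the rational functions $t=z_1/z_0$, $a=z_2/z_1$, $b=z_3/z_1$ on $B$
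are regular along $U$. We may use the basis
\[
\lambda_1=z_1-t(s)z_0,\qquad
\lambda_2=z_2-a(s)z_1,\qquad
\lambda_3=z_3-b(s)z_1 .
\]
Here $\lambda_2=\eps_i\mu_2$ and $\lambda_3=\eps_i\mu_3$ for sections
$\mu_2,\mu_3$ of $\sO(M-E_i)$. On the other hand, $\lambda_1$ does not vanish
identically on $E_i\times U$, because $U\not\subset E_i$. So in every relation
$\sum c_k\lambda_k=0$ the coefficient $c_1$ is divisible by $\eps_i$, and
$\sN$ is isomorphic to the kernel of
\[
(\lambda_1,\mu_2,\mu_3)\colon\sO(M-E_i)\oplus\sO(M)^{\oplus2}\to\sO(2M-E_i).
\]
Fix $s\in U$. On the blow-up of $P_3$ at $q_i$ alone, $\mu_2$ and $\mu_3$ cut
out the strict transform of a line, and on this curve $\lambda_1$ has a single
simple zero, at $s$. As $s$ lies on no other exceptional plane, the three
sections cut out the reduced point $s$ in $B$ as well. Their Koszul complex
gives \eqref{eq:N} with $E'=E_i$.

In both cases the Koszul complex remains a resolution on each $B\times\{s\}$.
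Hence $\kappa_s$ is injective, which gives flatness, and $\sN_s$ embeds in a
vector bundle. The remaining assertions follow from \eqref{eq:N}.
\end{proof}

\subsection{The Hodge star operator}\label{sub:star}

Fix an isomorphism $\wedge^4V\simeq\mC$. It normalizes $\det q$ and identifies
$\wedge^2V^*$ with $\wedge^2V$. Viewing a form $q$ as a map $V\to V^*$, set
\[
\star_q:=\wedge^2q\colon\wedge^2V\to\wedge^2V^*\simeq\wedge^2V .
\]
This operator is quadratic in $q$ and has two elementary properties.
\begin{itemize}
\item[(a)] $\star_q^2=\det q$. Indeed, in an orthogonal basis of volume one,
$\star_q(e_1\wedge e_2)=q(e_1,e_1)q(e_2,e_2)\,e_3\wedge e_4$, and likewise
after any even permutation of the indices.
\item[(b)] The bivector $\star_q(u\wedge u')$ spans
$\wedge^2\langle u,u'\rangle^{\perp}$ if
$\dim\langle u,u'\rangle^{\perp}=2$, and is zero otherwise. Indeed, it
corresponds to $q(u)\wedge q(u')$, and $\langle u,u'\rangle^{\perp}$ is the
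common kernel of $q(u)$ and $q(u')$.
\end{itemize}

\begin{lem}\label{lem:J}
The operator $\star_q/\eps$ defines a map $J\colon\sN\to\sigma^*\sN(D)$ with
$\sigma^*J\circ J=f$.
\end{lem}

\begin{proof}
Let $\omega$ be a local section of $\sN$. Its value at any point is
$v'\wedge u$ for some $u\in v^{\perp}$, and then
\[
v\in\langle v',u\rangle^{\perp}\subset v'^{\perp}.
\]
By (b), the value of $\star_q\omega$ lies in $v\wedge v'^{\perp}$, which is
the condition defining $\sigma^*\sN$.

At a point of $E_i\times(S\setminus E_i)$, the space
$\langle v',u\rangle^{\perp}$ contains the three-dimensional space
$\ker q_i\oplus\mC v$, so the value of $\star_q\omega$ is zero by (b). Hence
$\star_q\omega$ is divisible by $\eps$. The quotient is a section of
$\sigma^*\sN(D)$, since it is so away from $E\times S$. The last assertion
is~(a).
\end{proof}

\begin{prop}\label{prop:coker}
There is a line bundle $L$ on $S$ such that, for every $s\in S$, the map $J_s$
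fits into an exact sequence of sheaves on $B$
\[
0\to\sN_s\xrightarrow{\ J_s\ }\sN_{\sigma s}(D)\to\sI_s\otimes L\to0 .
\]
\end{prop}

\begin{proof}
Both composites of $J_s$ and $J_{\sigma s}$ are equal to $f$. So $J_s$ is
injective, and its cokernel $G$ is a sheaf on $S=\{f=0\}$. It has rank one on
$S$, because on $B$ we have $c_1(G)=2D=[S]$. By \eqref{eq:ExtN}, we get
$\sExt^3(G,\sO_B)=0$ and an exact sequence
\[
\sO_{\sigma s}\to\sO_s\to\sExt^2(G,\sO_B)\to0 .
\]
Since $\sigma s\neq s$, it follows that $\sExt^2(G,\sO_B)\simeq\sO_s$.

An associated point of $G$ of codimension $k$ in $B$ lies in the support of
$\sExt^k(G,\sO_B)$. So there is none with $k=2$ or $3$, and $G$ is torsion
free on $S$. Write $G=\sI_Z\otimes L_s$, with $Z\subset S$ finite and $L_s$ a
line bundle on $S$. Then $\sExt^2(G,\sO_B)\simeq\sExt^3(\sO_Z,\sO_B)$, and the
latter sheaf has the same support and length as $\sO_Z$. Hence $Z$ is the
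reduced point $s$.

Finally, $\Coker J$ is flat over the second factor of $B\times S$, since every
$J_s$ is injective. So $c_1(L_s)$ does not depend on $s$, and on a $K3$
surface this class determines $L_s$.
\end{proof}

\subsection{Definition of $\sP$}

By Subsection~\ref{sub:cover}, the functor $\pi_*$ identifies coherent sheaves
on $\tY\times X$ with pairs $(\sG,y)$, where $\sG$ is a coherent sheaf on
$B\times X$ and $y\colon\sG\to\sG(D)$ satisfies $y^2=f$. The same holds for
sheaves on $\tY$ and pairs on $B$.

\begin{defn}
Let $\sP$ be the sheaf on $\tY\times X$ given by $\sG=p_*\sN$ and
\[
y=p_*J\colon p_*\sN\to p_*\sigma^*\sN(D)=p_*\sN(D).
\]
Here $y^2=f$ by Lemma~\ref{lem:J}. Let $\Phi\colon\sD^b(X)\to\sD^b(\tY)$ be
the Fourier-Mukai functor with kernel $\sP$.
\end{defn}

Since $p$ is finite and \'etale, $\sP$ is flat over $X$. For $x=p(s)$, the
sheaf $\sP_x=\Phi(\sO_x)$ is given by
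\begin{equation}\label{eq:Px}
\pi_*\sP_x=\sN_s\oplus\sN_{\sigma s},\qquad
y(n,n')=(J_{\sigma s}n',J_sn).
\end{equation}

\begin{prop}\label{prop:P}
Let $s\in S$ and $x=p(s)$.
\begin{enumerate}
\item $j^*\sP_x(D)\simeq(\sI_s\oplus\sI_{\sigma s})\otimes L$ in $\sD^b(S)$.
\item There is an exact sequence
$0\to\sP_x\to\pi^*\sN_{\sigma s}(D)\to j_*(\sI_s\otimes L)\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:Px} and Proposition~\ref{prop:coker}, the map
$y\colon\sP_x\to\sP_x(D)$ is injective with cokernel
$(\sI_s\oplus\sI_{\sigma s})\otimes L$. As $y$ is the equation of $j(S)$, this
is the assertion.

(2) The sheaf $\pi^*\sN_{\sigma s}(D)$ corresponds to
$\sN_{\sigma s}(D)\oplus\sN_{\sigma s}$ with $y(m,n')=(fn',m)$. The map
$(n,n')\mapsto(J_sn,n')$ commutes with $y$, as both composites send $(n,n')$
to $(fn',J_sn)$. It is injective, and its cokernel is
$\Coker J_s=\sI_s\otimes L$ with $y=0$.
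\end{proof}

\section{{\bf Proof of Theorem \ref{thm:main}}}\label{sec:proof}

\subsection{The category $\sC_Y$}

Let $\sT\subset\sD^b(\tY)$ be the triangulated subcategory generated by
$\sO_{\tY}(1)$, $\sO_{\tY}(2)$ and the $\sO_{F_i}$. These are the pull-backs
by $\pi$ of
\begin{equation}\label{eq:gen}
\sO_B(M),\qquad\sO_B(2M),\qquad\sO_{E_i}\quad(1\leq i\leq10).
\end{equation}
Let $\sC_Y:=\sT^{\perp}$ be the right orthogonal of $\sT$. By adjunction,
$A\in\sC_Y$ if and only if $\Ext^{\bullet}(T,\pi_*A)=0$ for all sheaves $T$ in
\eqref{eq:gen}.

\begin{lem}\label{lem:C}
\begin{enumerate}
\item $\sD_Y=\langle\sC_Y,\sO_{\tY}(1),\sO_{\tY}(2)\rangle$.
\item $\Phi(\sD^b(X))\subset\sC_Y$.
\item $\pi^*\sN_s(D)\in\sT$ for every $s\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\omega_{\tY}|_{F_i}=\sO_{F_i}(-1,-1)$, Serre duality shows that
$\sD_Y$ is the right orthogonal to the sheaves $\sO_{F_i}$. It contains every
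$\sO_{\tY}(k)$, because $\sO_{F_i}(-1,-1)$ is acyclic. By \eqref{eq:coh},
\[
H^{\bullet}(\tY,\sO_{\tY}(k))\simeq H^{\bullet}(P_3,\sO(k)\oplus\sO(k-2)).
\]
The cases $k=0,-1$ show that $(\sO_{\tY}(1),\sO_{\tY}(2))$ is an exceptional
pair. Its right orthogonal in $\sD_Y$ is $\sC_Y$.

(2) Let $\sL$ be one of the line bundles $\sO_B(E'-M)$, $\sO_B(E')$, $\sO_B$
in \eqref{eq:N}. Then $\sL(-M)$ and $\sL(-2M)$ are acyclic by \eqref{eq:coh}.
By \eqref{eq:duality},
\[
\Ext^{\bullet+1}(\sO_{E_i},\sL)\simeq H^{\bullet}(E_i,\sL(E_i)|_{E_i})=0,
\]
since $\sL(E_i)|_{E_i}$ is $\sO_{\mP^2}(-1)$ or $\sO_{\mP^2}(-2)$. So every
$\sN_s$ is right orthogonal to \eqref{eq:gen}, and $\sP_x\in\sC_Y$ by
\eqref{eq:Px}. Now let $\Phi^*$ be the left adjoint of $\Phi$ and let
$T\in\sT$. Then $\Ext^{\bullet}(\Phi^*T,\sO_x)=\Ext^{\bullet}(T,\sP_x)=0$ for
all $x\in X$. Thus $\Phi^*T=0$, which proves (2).

(3) By \eqref{eq:N}, the sheaf $\pi^*\sN_s(D)$ is resolved by sums of line
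bundles $\sO_{\tY}(kM-F')$, where $k\in\{1,2\}$ and $F'$ is a sum of distinct
$F_i$. Such a line bundle is the kernel of the surjection
$\sO_{\tY}(k)\to\sO_{F'}$, so it lies in $\sT$.
\end{proof}

Full faithfulness and fullness both come from the next formula.

\begin{prop}\label{prop:key}
For every $A\in\sC_Y$ and $s\in S$,
\[
\Ext^{\bullet}_{\tY}(\sP_{p(s)},A)\simeq
\Ext^{\bullet}_S(\sI_s\otimes L,\,j^*A(D)).
\]
\end{prop}

\begin{proof}
The middle term of the sequence in Proposition~\ref{prop:P} (2) lies in $\sT$
by Lemma~\ref{lem:C} (3). So the left hand side is
$\Ext^{\bullet+1}_{\tY}(j_*(\sI_s\otimes L),A)$. Now apply \eqref{eq:duality}.
\end{proof}

\subsection{Full faithfulness of $\Phi$}

Let $x=p(s)$ and $x'=p(s')$. We apply Proposition~\ref{prop:key} to
$A=\sP_{x'}$, and then use Proposition~\ref{prop:P} (1) and
Theorem~\ref{thm:Mukai}:
\begin{align*}
\Ext^{\bullet}_{\tY}(\sP_x,\sP_{x'})
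&\simeq\Ext^{\bullet}_S\bigl(\sI_s\otimes L,
(\sI_{s'}\oplus\sI_{\sigma s'})\otimes L\bigr)\\
&\simeq\Ext^{\bullet}_S(\sO_s,\sO_{s'}\oplus\sO_{\sigma s'}).
\end{align*}
This is zero if $x\neq x'$. If $x=x'$, then exactly one of $s'$ and
$\sigma s'$ equals $s$, and we obtain the exterior algebra of the tangent
plane $T_sS$. By Theorem~\ref{thm:BO}, the functor $\Phi$ is fully faithful.

\subsection{Fullness of the decomposition}

By Lemma~\ref{lem:C}, it remains to prove $\Phi(\sD^b(X))=\sC_Y$. Since $\Phi$
is fully faithful and has a right adjoint, it suffices to show that an object
$A\in\sC_Y$ is zero if $\Ext^{\bullet}(\sP_x,A)=0$ for all $x\in X$.

For such an $A$, Proposition~\ref{prop:key} shows that $j^*A(D)$ is right
orthogonal to all the sheaves $\sI_s\otimes L$. By Theorem~\ref{thm:Mukai},
these are the images of the sheaves $\sO_s$ under an autoequivalence. Hence
$j^*A=0$, that is, $y\colon A\to A(D)$ is an isomorphism.

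Consequently, the triangulated category
\[
\{T\in\sD^b(B)\mid\Ext^{\bullet}(T,\pi_*A)=0\}
\]
is stable under twisting by $\pm D$. It contains the sheaves \eqref{eq:gen}.
Therefore it contains $\sO_B(E-M)$, $\sO_B(E)$ and all
$\sO_{E_i}(kD)=\sO_{E_i}(k)$, and then also $\sO_B(-M)$ and $\sO_B$. By
Theorem~\ref{thm:Orlov} it is the whole of $\sD^b(B)$. Thus $\pi_*A=0$, and
$A=0$ because $\pi$ is finite. This completes the proof of
Theorem~\ref{thm:main}. \hfill$\square$

\begin{rem}
(1) The twist of $\sT$ by $\sO_{\tY}(-2)$ is generated by $\sO_{\tY}(-1)$, the
$\sO_{\tY}(-F_i)$, and $\sO_{\tY}$. So $\sD^b(X)$ is equivalent to the right
orthogonal of these twelve line bundles, which is the form of the statement in
\cite{IK,LNSZ}.

(2) The absence of lines on $H$ was used only in Proposition~\ref{prop:S} (1).
The proof thus applies to every web satisfying \eqref{eq:cond} in which no two
distinct quadrics have a common singular point.
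\end{rem}

\end{document}
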